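\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A determinant proof of the constant rank theorem]{A determinant proof of the constant rank theorem \\ for nonlinear elliptic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the constant rank theorem of Bian-Guan. The linearized operator applied to $\log\det(D^2u+\ve I)$ is shown to be bounded above independently of $\ve$, and the theorem then follows from the weak maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

For many elliptic equations, the Hessian of a convex solution has the same rank at every point. Results of this kind were first obtained for semilinear equations by Caffarelli-Friedman \cite{CF}, Yau (see \cite{SWYY}) and Korevaar-Lewis \cite{KL}. Fully nonlinear equations were treated by Caffarelli-Guan-Ma \cite{CGM} and Bian-Guan \cite{BG}, under a convexity condition of the type introduced by Alvarez-Lasry-Lions \cite{ALL}.

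The known proofs single out the smallest of the eigenvalues $\lambda_1\le\dots\le\lambda_n$ of $D^2u$. Bian-Guan do this by means of a quotient of elementary symmetric functions. Sz\'ekelyhidi-Weinkove \cite{SW1} use the sums $\lambda_\ell+2\lambda_{\ell-1}+\dots+\ell\lambda_1$, together with polynomial approximation, induction on $\ell$ and a weak Harnack inequality for semi-concave functions; they give a quantitative version in \cite{SW2}. Bryan-Ivaki-Scheuer \cite{BIS}, for curvature equations, and Ogden-Yuan \cite{OY}, for equations $F(D^2u)=0$, analyze how repeated eigenvalues vary, and then apply the strong maximum principle for viscosity supersolutions to one eigenvalue after another.

In this paper we treat all the eigenvalues at once, using the function
\begin{equation}\label{w}
w_\ve=\log\det(D^2u+\ve I),\qquad \ve>0.
\end{equation}
It depends smoothly on $D^2u$, and its rate of divergence as $\ve\to0$ records the rank. As a result no eigenvalue is ever differentiated, and multiplicities play no role. There is no induction, and no need for a Harnack inequality or for viscosity solutions.

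To state the theorem, let $\Omega\subset\mathbb{R}^n$ be a connected open set. Denote the real symmetric $n\times n$ matrices by $\Sym(n)$ and the positive definite ones by $\Sym^+(n)$. Suppose that
$$F=F(A,p,u,x)\in C^2(\Sym(n)\times\mathbb{R}^n\times\mathbb{R}\times\Omega)$$
and that, for every fixed $p\in\mathbb{R}^n$,
\begin{equation}\label{convex}
(A,u,x)\mapsto F(A^{-1},p,u,x)\ \text{ is locally convex on }\Sym^+(n)\times\mathbb{R}\times\Omega.
\end{equation}
Superscripts denote derivatives of $F$, so that $F^{ab}=\partial F/\partial A_{ab}$ and $F^{p_a}=\partial F/\partial p_a$. We prove the theorem of Bian-Guan in the form stated in \cite[Theorem 1.1]{SW1}.

\begin{theorem}\label{main}
Let $F$ be as above, and let $u\in C^3(\Omega)$ be a convex function such that
\begin{equation}\label{equation}
F(D^2u,Du,u,x)=0\quad\text{and}\quad\big(F^{ab}(D^2u,Du,u,x)\big)>0\quad\text{in }\Omega.
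\end{equation}
Then the rank of $D^2u$ is constant in $\Omega$.
\end{theorem}

The proof occupies Section \ref{sectionproof}. Its main step is the inequality $Lw_\ve\le C$ of Lemma \ref{key}, where $L$ is the linearized operator without its zeroth order term and $C$ does not depend on $\ve$. A comparison with Hopf's barrier then gives the theorem.

Several ingredients come from earlier work. The shift by $\ve I$ appears in \cite{BG}, where it regularizes the quotient mentioned above, and the inequality \eqref{infinitesimal} is their infinitesimal form of \eqref{convex} in different variables. The matrix $PXP$ below is a smooth substitute for the truncated matrix of third derivatives in \cite{BG, SW1}, and the resulting error is absorbed into a negative quadratic term, much as in \cite{SW1,SW2}. A precedent for the use of \eqref{w} is the theorem of Gleason-Wolff \cite{GW} that $\log|\det D^2u|$ is superharmonic when $u$ is harmonic and $D^2u$ is invertible with exactly one negative eigenvalue. See also Li-Xu \cite{LX} on local minima of $\det D^2u$ for semilinear equations.

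\section{Proof of Theorem \ref{main}}\label{sectionproof}

We begin by putting \eqref{convex} in a form which makes sense for singular matrices. Let $Q(X,Y,Z)$ be the Hessian of $F$ with respect to $(A,u,x)$, regarded as a quadratic form on $\Sym(n)\times\mathbb{R}\times\mathbb{R}^n$. For $A>0$ and $H\in\Sym(n)$ we have
$$A_t:=(A^{-1}-tH)^{-1}=A+tAHA+t^2AHAHA+O(t^3).$$
By \eqref{convex}, the function $t\mapsto F(A_t,p,u+tY,x+tZ)$ is convex near $0$. Taking its second derivative there gives
\begin{equation}\label{infinitesimal}
Q(AHA,Y,Z)+2F^{ab}(AHAHA)_{ab}\ge0
\end{equation}
at $(A,p,u,x)$. By continuity this holds for all $A\ge0$. Here and below the indices $a,b,r,s$ are summed when repeated, while sums over $j,m$ are always displayed.

From now on the derivatives of $F$ are evaluated at $(D^2u,Du,u,x)$. The operator
$$Lv=F^{ab}v_{ab}+F^{p_a}v_a$$
has $C^1$ coefficients and is locally uniformly elliptic. We quote two textbook facts about such linear operators.
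\begin{enumerate}
\item[(a)] \emph{Interior regularity} \cite[Theorem 9.19]{GT}. If $v\in C^2(\Omega)$ and $Lv\in C^1(\Omega)$, then $v\in W^{3,q}_{\rm loc}(\Omega)$ for all $q<\infty$.
\item[(b)] \emph{Weak maximum principle} \cite[Theorem 9.1]{GT}. If $U\Subset\Omega$ is open and $v\in W^{2,n}_{\rm loc}(U)\cap C(\overline U)$ satisfies $Lv\le0$ almost everywhere, then $v\ge\min_{\partial U}v$ in $U$.
\end{enumerate}
Differentiating the equation gives $Lu_j=-F^uu_j-F^{x_j}\in C^1(\Omega)$. Hence $u\in W^{4,n}_{\rm loc}$ by (a), and $w_\ve\in C^1\cap W^{2,n}_{\rm loc}$.

\begin{lemma}\label{key}
For each compact set $K\subset\Omega$ there is a constant $C$ such that, for every $\ve>0$,
$$Lw_\ve\le C\quad\text{almost everywhere on }K.$$
\end{lemma}

\begin{proof}
We write $C$ for positive constants which are independent of $\ve$ and of the point of $K$, and $|\cdot|$ for the Euclidean norm of a vector or matrix. Outside a null set, all second derivatives of $w_\ve$ and of $F(D^2u,Du,u,x)$ are given by the chain rule. We compute at a point of $K$ where this is so.

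Make the linear change of variables $x=T\tilde x$, where $T=(F^{ab})^{1/2}O$ is evaluated at our point and $O$ is orthogonal. This preserves the hypotheses of the theorem, and it does not affect the uniformity of the constants, since $|T|+|T^{-1}|\le C$. In the new variables $F^{ab}=\delta_{ab}$ at our point, and up to an additive constant
$$w_\ve=\log\det M,\qquad\text{where }M=D^2u+\ve E,\quad E=T^{\top}T.$$
We choose $O$ so that $M$ is diagonal at the point, with entries $\mu_1,\dots,\mu_n$. As $u$ is convex, $\mu_j\ge\ve/C$. The usual formulas for the derivatives of $\log\det$ give
\begin{equation}\label{Lw}
Lw_\ve=\sum_j\frac{Lu_{jj}}{\mu_j}-\sum_{j,m}\frac{|Du_{jm}|^2}{\mu_j\mu_m}.
\end{equation}
We claim that for each $j$,
\begin{equation}\label{claim}
Lu_{jj}\le2\sum_m\frac{|Du_{jm}|^2}{\mu_j+\mu_m}+C\mu_j.
\end{equation}
This implies the lemma. Indeed, when \eqref{claim} is inserted in \eqref{Lw} the third derivatives cancel exactly, because by symmetry in $j$ and $m$,
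$$2\sum_{j,m}\frac{|Du_{jm}|^2}{\mu_j(\mu_j+\mu_m)}
=\sum_{j,m}\frac{|Du_{jm}|^2}{\mu_j+\mu_m}\Big(\frac1{\mu_j}+\frac1{\mu_m}\Big)
=\sum_{j,m}\frac{|Du_{jm}|^2}{\mu_j\mu_m}.$$

To prove \eqref{claim}, fix $j$, let $e_j$ be the $j$th coordinate vector, and put
$$A=D^2u,\qquad X=D^2u_j,\qquad\delta=\mu_j+\ve|E|.$$
Since $A=M-\ve E$ and $\ve\le C\mu_j$, we have
\begin{equation}\label{delta}
|Du_j|=|Ae_j|\le\delta\le C\mu_j\qquad\text{and}\qquad A+\delta I\ge M+\mu_jI.
\end{equation}
Two derivatives of the equation in the direction $e_j$ give
\[
\begin{split}
0={}&Lu_{jj}+Q(X,u_j,e_j)+F^uu_{jj}\\
&+u_{rj}\big(2F^{ab,p_r}u_{abj}+F^{p_r,p_s}u_{sj}+2F^{p_r,u}u_j+2F^{p_r,x_j}\big).
\end{split}
\]
All terms but the first two are bounded by $C|Du_j|$, so
\begin{equation}\label{twice}
Lu_{jj}\le-Q(X,u_j,e_j)+C\delta.
\end{equation}

Now set $G=(A+\delta I)^{-1}$ and $P=AG=GA=I-\delta G$. Then $0\le P\le I$ and $0\le GAG=G-\delta G^2$. We apply \eqref{infinitesimal} with $H=GXG$, for which $AHA=PXP$, and obtain
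\begin{equation}\label{test}
\begin{split}
-Q(PXP,u_j,e_j)&\le2\tr\big(PX(GAG)XP\big)\\
&\le2\tr\big(X(GAG)X\big)=2\tr(XGX)-2\delta|GX|^2.
\end{split}
\end{equation}
The difference $X-PXP=\delta(GX+PXG)$ has norm at most $2\delta|GX|$. Since $X$, $PXP$, $u_j$ and the coefficients of $Q$ are bounded, replacing $X$ by $PXP$ in \eqref{twice} costs at most $C\delta|GX|$. Thus \eqref{twice} and \eqref{test} yield
$$Lu_{jj}\le2\tr(XGX)+\delta\big(C+C|GX|-2|GX|^2\big).$$
The expression in parentheses is bounded above, whatever the value of $|GX|$. Finally, \eqref{delta} gives $\delta\le C\mu_j$ and $G\le(M+\mu_jI)^{-1}$, and the latter implies
$$\tr(XGX)\le\sum_m\frac{|Du_{jm}|^2}{\mu_j+\mu_m}.$$
This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We return to the original coordinates. Let $k$ be the maximum of $\dim\ker D^2u$ over $\Omega$, and let $S$ be the nonempty, relatively closed set where it is attained. Suppose that $S\ne\Omega$, so that in particular $k\ge1$. As $\Omega$ is connected, some $x_0\in S$ is a limit of points outside $S$. Taking such a point $y$ close to $x_0$, we find radii $0<\rho<|x_0-y|<R$ such that
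$$K:=\overline{B_R(y)}\subset\Omega\qquad\text{and}\qquad\overline{B_\rho(y)}\cap S=\emptyset.$$
Let $U=\{\rho<|x-y|<R\}$, which contains $x_0$, and consider
$$v_\ve=w_\ve-k\log\ve=\sum_{j\le k}\log\Big(1+\frac{\lambda_j}{\ve}\Big)+\sum_{j>k}\log(\lambda_j+\ve),\qquad0<\ve\le1.$$
The eigenvalues $\lambda_j$ with $j>k$ are continuous and positive on $\Omega$. So on $K$ the second sum is bounded in absolute value by a constant $C_0$ independent of $\ve$. The first sum is nonnegative and vanishes at $x_0$, while $\lambda_k>0$ on $\partial B_\rho(y)$. Therefore
\begin{equation}\label{three}
v_\ve\ge-C_0\ \text{ on }K,\qquad v_\ve(x_0)\le C_0,\qquad\lim_{\ve\to0}\,\min_{\partial B_\rho(y)}v_\ve=+\infty.
\end{equation}

Let $h=e^{-\alpha|x-y|^2}-e^{-\alpha R^2}$, which is positive in $U$ and zero on $\partial B_R(y)$. By ellipticity, $Lh\ge e^{-\alpha|x-y|^2}(c\rho^2\alpha^2-C\alpha)$ on $\overline U$ for some $c>0$, so we can fix $\alpha>0$ with $Lh>0$ on $\overline U$. By Lemma \ref{key} there is then a large constant $N$, independent of $\ve$, such that
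$$L(v_\ve-Nh)\le0\ \text{ almost everywhere in }U,\qquad Nh(x_0)>2C_0.$$
For small $\ve$, \eqref{three} shows that $v_\ve-Nh\ge-C_0$ on $\partial U$, and by (b) the same is true in $U$. Hence
$$v_\ve(x_0)\ge Nh(x_0)-C_0>C_0,$$
which contradicts \eqref{three}. So $S=\Omega$, and $D^2u$ has rank $n-k$ everywhere.
\end{proof}

\end{document}
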